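\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,fullpage}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eps}{\varepsilon}

\title{Self-Healing with Additive Degree Increase and Optimal Stretch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study self-healing in networks that an omniscient adversary attacks by repeatedly inserting and deleting nodes. The Forgiving Graph of Hayes, Saia and Trehan lets degrees grow by a factor of $3$ and distances by a factor of $\log n$, relative to the graph in which nothing was deleted. We show that an additive increase in degree suffices, and we determine the best stretch that it permits.

For every $k\ge2$ and $\eps>0$, we give a deterministic distributed algorithm that raises each degree by at most $k$ and has stretch $(\frac12+\eps)\log_k n$, up to a lower-order term. The constant $\frac12$ is optimal, even if degrees may be multiplied by $k+1$, and $k=1$ forces linear stretch. A repair takes $O(\log n)$ time, and for fixed $k$ each node sends polylogarithmically many messages. A second, simpler algorithm raises degrees by at most $2$, has stretch $\log n$, and repairs the loss of a node of degree $d$ in $O(\log n)$ time with $O(d\log n)$ messages. All bounds hold in the worst case.
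\end{abstract}

\section{Introduction}

In a peer-to-peer or overlay network, a node can open a link to any node whose name it knows. Such a network can answer an attack by rewiring itself. A good response keeps the survivors close together, burdens none of them with many new links, and finishes quickly.

The Forgiving Graph of Hayes, Saia and Trehan~\cite{HST} gives the best guarantees we know of for this problem. Let $G'$ be the graph of all original and inserted nodes, with deletions ignored, and let $n$ be its number of nodes. The Forgiving Graph keeps degrees within a factor of $3$, and distances within a factor of $\log n$, of their values in $G'$. The same paper shows that a degree factor of $k+1$ forces stretch about $\frac12\log_k n$.

We improve on this in three ways. First, the degree increase becomes additive. Second, the stretch meets the lower bound, including its leading constant, for every $k\ge2$. Third, the repair time loses a logarithmic factor.

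\medskip
\noindent{\bf Our Model:} We use the model of~\cite{HST}. In each step an adversary, who knows the network and the algorithm, deletes one node or inserts one node with arbitrary neighbors. Only the neighbors of that node are told. After a deletion the nodes may exchange messages and change edges before the next step. Names have $\log N$ bits, so $n\le N$, and messages have $O(\log N)$ bits. Logarithms without a base are binary.

\medskip
\noindent{\bf Our Results:} In the table, $\delta$ is the degree of a node in $G'$ and $d$ is the degree of the deleted node.

\begin{center}\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & Degree & Stretch & Repair time & Messages\\
\hline
Forgiving Graph~\cite{HST} & $3\delta$ & $\log n$ & $O(\log d\log n)$ & $O(d\log n)$\\
Theorem~\ref{th:chain} & $\delta+2$ & $\log n$ & $O(\log n)$ & $O(d\log n)$\\
Theorem~\ref{th:main} & $\delta+k$ & $(\frac12+\eps)\log_k n+O(1+\log_k\log N)$ & $O(\log n)$ & $d\,(k\log N)^{O(1)}$\\
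\hline
Lower bound & $(k+1)\delta$ & $\frac12\log_k n-O(1)$ & & \\
\hline
\end{tabular}
\end{center}

Theorem~\ref{th:chain} is at least as good as the Forgiving Graph in every column, and its additive constant $2$ is the smallest that allows sublinear stretch. Theorem~\ref{th:main}, our main result, settles the tradeoff between degree and stretch to first order. It uses more messages, and its nodes must know $N$. Both theorems also bound the number of messages sent by each single node. We do not prove that the time or message bounds are optimal. The formal statements are in Section~\ref{sec:results}.

\medskip
\noindent{\bf Related Work:} Besides~\cite{HST}, the closest work is the Forgiving Tree of Hayes, Rustagi, Saia and Trehan~\cite{HRST}. It has additive degree increase $3$ and constant repair time, but it bounds only the diameter, needs a global setup phase, and allows no insertions. DASH~\cite{ST} keeps track of the components formed by healing edges. It has additive increase $O(\log n)$ and no stretch guarantee. Xheal~\cite{PT} and its edge-preserving variant~\cite{DT} also maintain expansion, with multiplicative degree increase and stretch $O(\log n)$. Trehan's thesis~\cite{Tr} compares the earlier algorithms, and lists the messages of the Forgiving Graph as having $O(\log^2n)$ bits.

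A related line of work builds or maintains a single overlay of small degree and diameter~\cite{AACWY,GHSW,PRT}. As noted in~\cite{HRST}, a centralized healer could simply keep all nodes in one binary tree. Here, however, the initial graph is arbitrary and no edges may be added after an insertion, so the structure has to be assembled piecemeal during repairs.

We borrow several tools. Wills come from~\cite{HRST}. Virtual nodes, and the merging of trees by addition, follow~\cite{HRST,HST}. Pennants are due to Sack and Strothotte~\cite{SS}. De Bruijn graphs serve as overlays in~\cite{KK}, and groups of peers simulate the vertices of an overlay in~\cite{KSW}.

\section{Node Insert, Delete and Network Repair Model}

The network starts as an arbitrary graph, in which each node knows its neighbors. We write $G$ for the actual network and $G'$ for the graph of original nodes and insertions. An inserted node can be attached only to living nodes.

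Each deletion is followed by a recovery phase, or \emph{repair}. During a repair, a node may open an edge to any node whose name it knows, send messages over its edges, and drop edges that the algorithm added. Communication is asynchronous and reliable. We assume that each edge delivers messages in order, which sequence numbers can enforce. The adversary waits until the repair ends. As in~\cite{HST}, edges that are opened and closed within a repair do not count toward degrees.

The measures of success are as follows.
\begin{enumerate}
\item {\bf Degree increase:} the largest value of $\deg_G(x)-\deg_{G'}(x)$ over living nodes $x$.
\item {\bf Stretch:} the largest value of $\dist_G(x,y)/\dist_{G'}(x,y)$ over distinct living nodes $x,y$ that are connected in $G'$. Paths in $G'$ may pass through deleted nodes.
\item {\bf Communication:} the number of messages in a repair, per node and in total.
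\item {\bf Recovery time:} the length of a repair if every message arrives within one time unit and local computation is free.
\end{enumerate}

\section{The Cluster Healing algorithm}
\label{sec:cluster}

Our two algorithms share one outline. Call a living node \emph{wounded} if one of its neighbors in $G'$ has been deleted. Consider the subgraph of $G'$ formed by the edges with at least one deleted end. The living nodes in a connected component of this subgraph form a \emph{cluster}. The clusters partition the wounded nodes.

An insertion changes no cluster. Deleting $v$ produces one \emph{new cluster}, which consists of the living $G'$-neighbors of $v$, their clusters, and the rest of the cluster of $v$. In particular, clusters never split.

The network $G$ consists of the edges of $G'$ between living nodes, together with a \emph{healing graph} $F$ on the wounded nodes. The graph $F$ has maximum degree at most $k+1$, and its components are the clusters. The Forgiving Graph gives a node a separate role for each neighbor it has lost. Here a wounded node has a single role, however many neighbors it has lost.

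The $d$ neighbors of $v$ in $G$ form the \emph{team} of the repair. They all lie in the new cluster. Each old cluster that contributes to the new one contains a team member, because it is connected in $F$. If $d=0$ there is nothing to repair.

A balanced tree on each cluster gives stretch about $\log_k n$. To halve this, we exploit the fact that the critical pairs are at distance $2$ or $3$ in $G'$, and one node of such a pair has served in a team.

\begin{description}
\item[Reach:] $F$ has \emph{reach} $\rho$ if $\dist_F(x,y)\le\rho$ for all living $x,y$ such that, in some past repair, $y$ was in the team and $x$ ended in the new cluster.
\end{description}

\begin{lemma}\label{lem:reduce}
Let $F$ be a healing graph as above.
\begin{enumerate}
\item The degree increase is at most $k$.
\item If every cluster has diameter at most $2\rho$ in $F$, where $\rho\ge1$, the stretch is at most $\rho$.
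\item If $F$ has reach $\rho\ge2$, the stretch is at most $\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only wounded nodes have edges in $F$. Each has at most $k+1$ of them and has lost at least one edge of $G'$. This gives part 1.

Take a shortest path in $G'$ between two living nodes, and cut it at every living node. It suffices to bound the stretch of each piece. A piece of length $1$ is an edge of $G$. In a piece of length $\ell\ge2$ all interior nodes are deleted, so its ends $x,y$ lie in one cluster. In part 2 we then have $\dist_F(x,y)\le2\rho\le\ell\rho$.

For part 3, suppose first that $\ell\ge4$. Consider the last repair that changed the cluster of $x$ and $y$. Any member of its team is still alive and is within distance $\rho$ of the whole cluster. Hence $\dist_F(x,y)\le2\rho\le\ell\rho/2$.

Now let $\ell\in\{2,3\}$, and let $v$ be the interior node that was deleted last. It is adjacent to an end of the piece, say $y$. Edges of $G'$ are created only between living nodes, so the whole piece existed when $v$ was deleted. Thus $y$ was in that team and $x$ ended in the new cluster. Hence $\dist_F(x,y)\le\rho\le\ell\rho/2$.
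\end{proof}

The members of a team find each other through a \emph{will}. Each node numbers its neighbors in $G$ consecutively from $1$. It tells neighbor $i$ its number and the names of neighbors $i-1$, $i+1$, $\lfloor i/2\rfloor$, $2i$ and $2i+1$, where these exist. A new neighbor gets the next number, and a lost neighbor's number passes to the last one. So a will costs $O(1)$ messages per edge, initially and whenever an edge appears or disappears. Wills replace the neighbor-of-neighbor information assumed in~\cite{HST}. No other work is done at the start or after an insertion.

After a deletion, the will links the team in a path and in a binary \emph{team tree} of depth at most $\log d$. We divide each repair into $O(1)$ phases. A member reports up the team tree once its work in a phase has been acknowledged, and the root then announces the next phase. This adds $O(\log d)$ time, and $O(1)$ messages per member.

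\section{Pennants}
\label{sec:pennants}

Our first algorithm has $k=2$. It wires each cluster as a chain of pennants.

\begin{description}
\item[Pennant:] A pennant of rank $0$ is a single node, called its \emph{tip}. A pennant of rank $j\ge1$ is a tip with one child, which is the root of a perfect binary tree on $2^j-1$ nodes.
\item[Chain:] A chain on $m$ nodes has a pennant of rank $j$ for each power $2^j$ in the binary expansion of $m$. The tips are joined in a path, in order of rank.
\end{description}

\begin{lemma}\label{lem:chain}
A chain on $m$ nodes has maximum degree at most $3$ and diameter at most $2\log m$.
\end{lemma}

\begin{proof}
A tip has at most one child and two neighbors on the path. Any other node has a parent and at most two children. Two nodes in pennants of ranks $i\le j$ are at distance at most $i+(j-i)+j=2j$, and $2^j\le m$.
\end{proof}

\subsection{Operations on Pennants}

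\emph{Merge.} Take two pennants of rank $j$ with tips $p$ and $q$. Give $q$ the children of both tips, and make $q$ the only child of $p$. The result is a pennant of rank $j+1$. To carry this out one needs only the \emph{descriptor} of each pennant, namely its rank, its tip and the child of its tip.

\emph{Remove.} To remove $v$ from a chain, first detach the tip $p$ of the lowest pennant, say of rank $j$. Let $q_1,\dots,q_j$ be the rightmost path of the perfect tree below $p$. The node $q_i$ and its left subtree form a pennant of rank $j-i$. So we obtain a chain again by declaring the $q_i$ to be tips and joining $q_1$ to the next higher tip, if both exist. Finally, if $p\ne v$, put $p$ in the place of $v$.

\subsection{Detailed description}

The \emph{record} of a wounded node lists its neighbors in $F$ and their roles, and gives its rank if it is a tip. Each node keeps a copy of its record at each of its neighbors in $F$. The deletion of $v$ is repaired in three phases.

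\begin{enumerate}
\item \emph{Remove.} If $v$ had neighbors in $F$, the one with the least name performs Remove. Starting from its copy of the record of $v$, it reads its way to the lowest tip and down the rightmost path below that tip. It then writes the changes. Each newly wounded node becomes a chain of size one.

\item \emph{Elect.} Every team member sends a token bearing its name toward the lowest tip of its chain, first up its pennant and then along the path of tips. A node passes on the first token it sees, and sends a refusal to the owner of any later one. The lowest tip accepts its first token. The owner of that token reads the descriptors of the chain, one tip after another. Each chain to be merged is now held by exactly one member.

\item \emph{Add.} The team tree adds the chains as binary numbers, pipelined by rank. At rank $j=0,1,\dots$, a member has at most one descriptor of its own, one from each of its two children, and two carries. It merges these in pairs, which gives at most two carries for rank $j+1$. It sends its parent the descriptor left over, or a blank. It sends an end marker when its inputs and carries are exhausted. The root of the team tree is left with pennants of distinct ranks, and it joins their tips in a path.
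\end{enumerate}

In a Merge, the member tells $q$ its new children and tells those children their new parent. It does not yet tell $q$ its parent. That is done by the next Merge involving this pennant, or by the root of the team tree, which also writes the records of the final tips. Each field of a record is therefore written at most once in phase 3, and the order in which instructions arrive does not matter.

\section{Forests and De Bruijn Lists}
\label{sec:lists}

We now build a healing graph of reach about $(1+\eps)\log_k n$. Fix $\eps>0$ and $2\le k\le N$. Constants in $O(\cdot)$ may depend on $\eps$, but not on $k$.

The construction has two layers. A virtual graph of degree $O(B)$ provides routes of about $\log_B n$ links. Groups of real nodes simulate this graph at a cost of $(1+\eps)\log_k B$ real edges per link. We start with the device that achieves this cost. A vertex of degree $\delta\le k+1$ is said to have $k+1-\delta$ free \emph{ports}.

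\begin{lemma}\label{lem:switch}
There are an integer $B$ with $2\le B=O(k)$ and a connected graph $\Gamma$ on $g=O(1)$ vertices, with maximum degree at most $k+1$ and at least $3B+2$ free ports, such that $\gamma:=\mathrm{diam}(\Gamma)+1\le(1+\eps)\log_k B$.
\end{lemma}

\begin{proof}
If $k$ is large in terms of $\eps$, take a single vertex and $B=\lfloor(k-1)/3\rfloor$.

Finitely many $k$ remain, so fix one. Bollob\'as and Fernandez de la Vega~\cite{BF} proved that, for fixed $k\ge2$ and all large even $m$, some $(k+1)$-regular graph on $m$ vertices has diameter $D\le\log_k m+O(\log\log m)$. Put $r=\lceil\sqrt D\,\rceil$, and greedily choose edges of this graph at pairwise distance at least $r$. Each choice rules out at most $2(k+1)^{r+1}$ edges, so we obtain $p=m^{1-o(1)}$ edges.

Subdivide each chosen edge once to get $\Gamma$. Each new vertex has a free port. A shortest path of the original graph contains at most $D/r+1$ chosen edges, so
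\[
\mathrm{diam}(\Gamma)\le D+D/r+3\le(1+o(1))\log_k m .
\]
Take $B=\lfloor(p-2)/3\rfloor=m^{1-o(1)}$, with $m$ a sufficiently large constant.
\end{proof}

Set
\[
H=\lceil\log_B 3N\rceil,\qquad S=B(H+1),\qquad K=(g+2)S+(H+1)^2 .
\]
Strings are over the alphabet $\{0,\dots,B-1\}$. They are ordered first by length and then lexicographically, starting with the empty string.

\begin{description}
\item[Block:] A cluster with fewer than $K$ nodes is a single \emph{small block}. Every other cluster is partitioned into \emph{full blocks}, each with at least $K$ and fewer than $2K$ nodes. The membership of a block never changes. Blocks are only created and dissolved.

\item[Forest:] The full blocks of a cluster are the leaves of a forest of virtual \emph{tree nodes}. A leaf has rank $0$. A node of rank $j\ge1$ has at least one child, and its children have rank $j-1$ and carry distinct letters. The cluster has at most $B-1$ roots of each rank. We write $u\cdot z$ for the descendant of $u$ reached by following the string $z$, if there is one. A tree node is \emph{hosted} by the block at its leftmost leaf.

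\item[List:] A list of size $t$ has the first $t$ strings as its \emph{positions}. The empty string is its \emph{head}. The positions are virtual nodes, hosted by $t$ distinct full blocks of one cluster, which are said to \emph{belong} to the list. For letters $a,b$ and a string $z$, there is an \emph{append link} between $z$ and $za$, and a \emph{shift link} between $bz$ and $za$, whenever both ends are positions.

\item[Cross link:] Each tree node $u$ has a list $L(u)$, possibly empty. Position $z$ of $L(u)$ has a cross link to $u\cdot z$ whenever both exist. If $u$ is removed, its list lives on without cross links.
\end{description}

Forest edges, append links and shift links are called \emph{fast links}. A virtual node has at most $3B+1$ of them. A position has at most one cross link, and a tree node has at most one for each of its ancestors, counting itself.

A list lets many blocks use one tree without overloading its root. The longer the list, the longer it takes to cross, but the deeper it enters the tree. These two effects cancel.

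\begin{lemma}\label{lem:route}
Let $u$ have rank $r$, and let $L(u)$ have size $t\ge1$. From any position of $L(u)$ to any leaf below $u$, there is a route with one cross link and at most $\max(r,\log_B t)+1$ fast links.
\end{lemma}

\begin{proof}
Let $m$ be the largest length such that all strings of length $m$ are positions. Then $m\le\log_B t$, and every position has length at most $m+1$. Let $x$ be the starting position and $u\cdot w$ the leaf. Let $z$ be the prefix of $w$ of length $j=\min(m,r)$.

If $|x|\ge j$, follow append links back to the prefix of $x$ of length $j$, and then shift in the $j$ letters of $z$. If $|x|<j$, append the first $j-|x|$ letters of $z$, and then shift in the rest. Every string visited is a position, and we reach $z$ within $\max(|x|,j)\le m+1$ links.

Now take the cross link to $u\cdot z$ and descend $r-j$ forest edges. The number of fast links is at most $m+1+r-j=\max(r,m)+1$.
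\end{proof}

We next describe the real edges. A small block is wired as a complete $k$-ary tree. A full block sets aside $S$ disjoint copies of $\Gamma$, called \emph{slots}. There is one slot for a tree node of each rank $0,\dots,H$, and there are $(B-1)(H+1)$ slots for positions. The other members form a complete $k$-ary tree, the \emph{trunk}. One edge joins each slot to the trunk.

A fast link is an edge between ports of the two slots concerned, where each slot reserves one port for each type of fast link. A cross link is an edge between ports of the two trunks. At the list end, its port is indexed by the slot of the position $z$. At the tree end, it is indexed by $|z|$ and the rank of the tree node. Loops and repeated edges are omitted.

A slot needs $3B+2$ ports, which it has. A trunk needs $2S+(H+1)^2$ ports. It has at least that many nodes, and a trunk on $m$ nodes has $(k+1)m-2(m-1)>m$ free ports. So $F$ has maximum degree at most $k+1$. Any two members of a block are within distance
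\[
\lambda:=2\lceil\log_k 2K\rceil+2\gamma=O(1+\log_k\log N).
\]

\subsection{Operations on Forests and Lists}
\label{sec:ops}

The deletion of $v$ is repaired as follows.

\begin{enumerate}
\item \emph{Regroup.} Dissolve the block of $v$, if $v$ was wounded, and every small block that contains a team member. If the new cluster contains any other full block, dissolve one of these as well, called the \emph{spare}. The surviving members of dissolved blocks and the newly wounded nodes form the \emph{pool}. If the pool has fewer than $K$ nodes, make it a small block and go to step 5. Otherwise cut it into full blocks.

\item \emph{Merge.} Remove the leaves of the dissolved full blocks, and every tree node left without a leaf. Create a leaf for each new block. In the united forest of the new cluster, while some rank has $B$ roots, give $B$ of them a new parent.

\item \emph{Leave.} A full block is \emph{renewed} in this repair if it is new, or if it is not dissolved and contains a team member. The renewed and dissolved blocks leave all their lists. When $r$ blocks leave a list, its last $r$ positions are deleted. The hosts of these positions that are not leaving take over the surviving positions of those that are.

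\item \emph{Enter.} For every root $u$ of the new cluster, each renewed block becomes the host of a new position at the end of $L(u)$.

\item \emph{Rewire.} Change the real edges to match the new blocks and links.
\end{enumerate}

An existing tree node never gains a descendant. This is what allows old members of $L(u)$ to be left alone when clusters merge.

\subsection{Detailed description}
\label{sec:detail}

We write $Q$ for any bound of the form $O((k\log N)^{c})$ with $c$ an absolute constant. The bound may differ from one occurrence to the next.

The \emph{address} of a block is the sorted list of its members. Its \emph{record} holds its address and describes each virtual node it hosts, giving the rank or string and, for each link, the type and the address and slot of the other end. A head also stores the size of its list. A root also stores a \emph{directory}, which gives the rank, address and slot of every root in its cluster. A record has size $Q$ and determines all edges of $F$ at the block.

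Every member of a block stores the record, so a deletion loses no information. A message for a block goes to its first member other than $v$. The members of a dissolved block keep serving its record until step 5.

The team uses four tools. Each takes $O(\log n)$ time, with $Q$ messages per node and $dQ$ in total.

\medskip\noindent\emph{Tables.} By pointer doubling along the team path, member $i$ learns the names of members $i\pm2^j$ for all $j$. The first $2^{\lfloor\log d\rfloor}$ members, called \emph{workers}, thus form a hypercube. Every other member hands its data to a distinct worker. A table is a set of $dQ$ entries of size $Q$, spread evenly over the workers.

There is a sorting network on $p$ inputs of depth $O(\log p)$~\cite{AKS}. It also sorts equally long runs of entries if each comparator merges two runs and splits the result~\cite[Section 5.3.4]{Kn}. Any permutation known in advance can be routed on a $p$-node hypercube in $O(\log p)$ steps, with $O(1)$ packets per node per step~\cite[Section 3.2]{Le}. By routing their names for all layers at once, the workers learn their comparator partners in $O(\log d)$ time. They can then sort a table in $O(\log d)$ time. Sorting and prefix computations on the hypercube let them remove duplicates, count and number the entries with equal keys, and \emph{match} the entries of two tables by key.

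\medskip\noindent\emph{Write.} A table of changes to records is sorted by block and cleared of duplicates. Each block receives its at most $Q$ changes and passes them to its members.

\medskip\noindent\emph{Climb.} Given a table of distinct virtual nodes, we fetch the records of all their ancestors, along forest edges or append links. A virtual node that is asked for the first time asks its parent. It adds its own record to the reply, and returns the result to everyone who asks it. The askers are at most $B$ children and one worker.

\medskip\noindent\emph{Descend.} Given a table of pairs consisting of a root or head and a string of length $O(\log n)$, we fetch the virtual nodes they specify. The workers form the table of all distinct prefixes. By matching, the holder of each prefix learns who holds its one-letter extensions. The holder of an empty prefix reads the root or head and sends the addresses of its children to those workers, and so on downward. Missing nodes are reported as missing. Each virtual node is read at most once.

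\medskip
In Climb and Descend, the paths have length $O(\log n)$ by Lemma~\ref{lem:valid} below. A block hosts at most $S$ virtual nodes, so it sends $Q$ messages. We now implement the five steps.

\medskip\noindent\emph{Regroup.} Each wounded team member contributes the record of its block. These include the block of $v$, unless $v$ was its only member, because the wiring of a block is connected. A Climb from the leaves of the full blocks yields the directories, and hence all roots.

If a spare exists, one can be found among the hosts of these roots and the hosts of the children of the ancestors of $v$'s leaf. Indeed, every leaf other than $v$'s lies below one of these nodes that does not have $v$'s leaf below it. The pool has at most $d+(d+5)K$ nodes. It is numbered and cut into groups of $K$, with the remainder added to the last group. So $O(d)$ blocks are renewed.

\medskip\noindent\emph{Merge.} At most two leaves are removed. Only their ancestors can vanish or change host, and a new host is the host of a child. One worker obtains these ancestors by a Climb, and writes the $Q$ changes to them and their neighbors.

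Next, let $m_j$ be the number of surviving roots and new leaves of rank $j$. These counts are sent to all workers. The number of new parents of rank $j$ is $e_j$, where $e_0=0$ and $e_{j+1}=\lfloor(m_j+e_j)/B\rfloor$. Number these $m_j+e_j$ nodes of rank $j$ from $0$, with the new parents last. For $i<Be_{j+1}$, node $i$ becomes child $i\bmod B$ of node $m_{j+1}+\lfloor i/B\rfloor$ of rank $j+1$. From the counts alone, the worker holding a surviving root or new leaf can list the new parents that have it on their leftmost path, and so share its host. Matching supplies the links. The new nodes and the new directory are then written.

\medskip\noindent\emph{Leave.} A Climb from the positions of the leaving blocks finds the head and size of each affected list. Counting by head gives $r$, and a Descend fetches the last $r$ positions. The hosts that must move are numbered within each list and matched to the vacated positions. A position that changes host keeps its links to surviving nodes. The ends of these links are updated by matching against the table of moves and deletions, and the results are written.

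\medskip\noindent\emph{Enter.} The renewed blocks are numbered. The cross link from each root $u$ to the head of $L(u)$ gives the size of that list, which is $0$ if there is no such link. This determines the string $z$ of every new position. Its neighbors in the list are found by matching if they are new, and by a Descend from the head if they are old. A Descend from $u$ finds $u\cdot z$. The results are written.

\medskip\noindent\emph{Rewire.} A last Write tells every changed or dissolved block that the records are final. Its members set their edges of $F$ from their current records and update their wills.

\section{Results}
\label{sec:results}

\subsection{Upper Bounds}

We begin with the algorithm of Section~\ref{sec:pennants}.

\begin{lemma}\label{lem:chaincost}
A repair with pennants takes $O(\log n)$ time and $O(d\log n)$ messages. No node sends more than $O(\log n)$ messages.
\end{lemma}

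\begin{proof}
Phase 1 reads and writes $O(\log n)$ records. In phase 2, each token travels $O(\log n)$ steps, each node sees at most three tokens, and each winner reads $O(\log n)$ descriptors.

In phase 3, a member sends $O(1)$ messages for each of $O(\log n)$ ranks. By induction on $a+j$, a member at height $a$ in the team tree finishes rank $j$ within time $O(a+j+1)$ of the last member starting the phase. So the phase takes $O(\log d+\log n)=O(\log n)$ time.

Altogether $O(d\log n)$ records change, each $O(1)$ times. Each change costs $O(1)$ further messages for wills and copies.
\end{proof}

\begin{theorem}\label{th:chain}
There is a deterministic self-healing algorithm with the following properties.
\begin{enumerate}
\item \emph{Degree increase:} $\deg_G(x)\le\deg_{G'}(x)+2$ for every living node $x$.
\item \emph{Stretch:} $\dist_G(x,y)\le(\log n)\,\dist_{G'}(x,y)$ for all living nodes $x,y$.
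\item \emph{Cost:} The deletion of a node of degree $d$ is repaired in $O(\log n)$ time with $O(d\log n)$ messages, of which each node sends $O(\log n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
After each repair, every cluster is a chain. Parts 1 and 2 follow from Lemma~\ref{lem:chain} and parts 1 and 2 of Lemma~\ref{lem:reduce}. Part 3 is Lemma~\ref{lem:chaincost}.
\end{proof}

We turn to the algorithm of Section~\ref{sec:lists}.

\begin{lemma}\label{lem:valid}
The operations of Section~\ref{sec:ops} maintain the structure of Section~\ref{sec:lists}. Every rank is at most $\log_B 3n$, every list has size at most $n$, and no block runs out of slots.
\end{lemma}

\begin{proof}
If the pool has fewer than $K$ nodes, there was no spare. The pool is then the whole new cluster, and all virtual nodes of that cluster vanish with their host. Otherwise every block of the new cluster is full, and Merge leaves at most $B-1$ roots of each rank. Leave and Enter keep the positions of each list an initial segment of the strings, with distinct hosts. Hence lists have size at most $n$.

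At most $n$ leaves exist at present. At most two leaves were removed in each of at most $n$ repairs. So at most $3n$ leaves have ever been created. A tree node of positive rank is created with $B$ children, each of which was a root until then. By induction, $B^r$ distinct leaves have at some time been placed under a node of rank $r$ or under its descendants. Thus $r\le\log_B3n\le H$.

A block hosts only ancestors of its own leaf, so at most one tree node of each rank. It belongs only to the lists that it entered at its last renewal, and there are at most $(B-1)(H+1)$ of these.
\end{proof}

\begin{lemma}\label{lem:reach}
The clusters are connected in $F$, and $F$ has reach
\[
\rho=(1+\eps)\log_k 3n+\gamma+4\lambda+1 .
\]
\end{lemma}

\begin{proof}
Suppose that $y$ was in the team of repair $s$, that $x$ ended that repair in the new cluster, and that both are alive. They are still in one cluster. If it is a small block, then $\dist_F(x,y)\le\lambda$. Otherwise let $X$ and $Y$ be their present full blocks.

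The block $Y$ has been renewed in repair $s$ or later. If it was created after repair $s$, it was renewed on creation. If not, it contained a team member at the end of repair $s$ and was renewed in that repair.

Let $s'\ge s$ be the last repair in which $X$ or $Y$ was renewed. Both blocks existed at the end of repair $s'$, since each is renewed on creation. They were in one cluster, since $x$ and $y$ were. The rest of the argument is symmetric in $X$ and $Y$, so say that $Y$ was renewed in repair $s'$. It then entered $L(u)$, where $u$ was the root above the leaf of $X$. Since then $Y$ has not left this list, although its position may have changed. The leaf of $X$ is still below $u$.

By Lemmas~\ref{lem:route} and~\ref{lem:valid}, there is a route from the position of $Y$ to the leaf of $X$ with one cross link and at most $\log_B3n+1$ fast links. Follow this route in $F$. A fast link, together with the walk inside the slot to its port, costs at most $\gamma$ edges. The cross link costs one edge. Four further walks inside blocks are needed: one at each end of the route, and one on each side of the cross link. Therefore
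\[
\dist_F(x,y)\le\gamma(\log_B3n+1)+4\lambda+1\le\rho,
\]
where we used $\gamma\le(1+\eps)\log_kB$.

Finally, apply this bound to a team member of the last repair that changed a given cluster. It shows that the cluster is connected.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
For every $\eps>0$ and $2\le k\le N$, there is a deterministic self-healing algorithm with the following properties. The implied constants depend only on $\eps$, and $c$ is an absolute constant.
\begin{enumerate}
\item \emph{Degree increase:} $\deg_G(x)\le\deg_{G'}(x)+k$ for every living node $x$.
\item \emph{Stretch:} For all living nodes $x,y$,
\[
\dist_G(x,y)\le\Bigl(\bigl(\tfrac12+\eps\bigr)\log_k n+O(1+\log_k\log N)\Bigr)\dist_{G'}(x,y).
\]
\item \emph{Cost:} The deletion of a node of degree $d$ is repaired in $O(\log n)$ time with $O(d\,(k\log N)^c)$ messages, of which each node sends $O((k\log N)^c)$.
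\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:valid} and the count of ports in Section~\ref{sec:lists}, $F$ has maximum degree at most $k+1$. Its edges stay inside clusters, and the clusters are connected by Lemma~\ref{lem:reach}. So Lemma~\ref{lem:reduce} gives part 1.

Lemmas~\ref{lem:reduce} and~\ref{lem:reach} bound the stretch by $\rho/2$. Since $\gamma=O(1)$ and $\lambda=O(1+\log_k\log N)$, this gives part 2.

The implementation in Section~\ref{sec:detail} uses each of the four tools $O(1)$ times, on tables of $dQ$ entries. Then $dQ$ nodes each change $O(k)$ edges and update their wills. This gives part 3.
\end{proof}

The time bound in Theorem~\ref{th:main} uses the measure of~\cite{HST}, in which messages on an edge do not delay one another. If an edge carried only one message per time unit, the time would be $O((k\log N)^{c+1})$.

\subsection{Lower Bounds}

The following is the star argument of Hayes, Saia and Trehan~\cite{HST}. We include it with the exact Moore bound, and with the case $k=1$.

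\begin{theorem}\label{th:lower}
Suppose a self-healing algorithm guarantees $\deg_G(x)\le(k+1)\deg_{G'}(x)$, or guarantees $\deg_G(x)\le\deg_{G'}(x)+k$, for every living $x$. For every $n\ge3$, its stretch on some $n$-node graph is at least $\frac12\log_k\frac{n-1}{3}$ if $k\ge2$, and at least $\frac{n-2}{4}$ if $k=1$. This holds whatever the cost of its repairs.
\end{theorem}

\begin{proof}
Delete the center of a star on $n$ nodes. The survivors are at pairwise distance $2$ in $G'$, and have degree at most $k+1$ in $G$. If $G$ has diameter $D$, the stretch is $D/2$. Counting the nodes by their distance from a fixed node gives
\[
n-1\le1+(k+1)(1+k+\dots+k^{D-1}).
\]
The right side is at most $3k^D$ for $k\ge2$, and equals $1+2D$ for $k=1$.
\end{proof}

When $N$ is polynomial in $n$ and $k=n^{o(1)}$, the bounds of Theorems~\ref{th:main} and~\ref{th:lower} differ by a factor of $1+2\eps+o(1)$. Thus, to first order, multiplying degrees by $k+1$ buys no better worst-case stretch than adding $k$ to them.

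\section{Conclusion}

A network can heal under adversarial insertions and deletions while adding at most $k$ to any degree, for every $k\ge2$. It can do so with logarithmic repair time, and with stretch that is optimal in its leading constant.

The optimal cost of a repair remains open. Can the stretch of Theorem~\ref{th:main} be reached with $O(d\log n)$ messages, and without knowledge of $N$? Can logarithmic stretch be maintained with constant repair time, as the diameter is in the Forgiving Tree, or must the time grow with $n$?

\end{document}
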